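\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{geometry}
\usepackage{enumitem}
\usepackage{hyperref}

\def\rmlabel{\upshape({\itshape \roman*\,})}
\let\setminus=\smallsetminus
\let\eps=\varepsilon
\let\rho=\varrho
\let\theta=\vartheta

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{conj}[thm]{Conjecture}
\newtheorem{dfn}[thm]{Definition}

\begin{document}

\title{Packing linearly many large trees online}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Packings, trees, online algorithms}
\subjclass[2020]{05C70 (primary), 05C05, 68W27 (secondary)}

\begin{abstract}
Confirming a conjecture of Bollob\'as, Janzer and Montgomery showed that arbitrary trees of orders $n,n-1,\dots,n-k+1$ pack into $K_n$ whenever $k$ is at most a small constant times $n$. Recently Cisi\'nski proved that for $k=3$ such a packing can be found online, that is, each tree can be embedded before the next one is known. We show that this is possible for every $k\le 10^{-11}n$. This settles the online form of Bollob\'as' conjecture and also gives a short new proof of the theorem of Janzer and Montgomery.
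\end{abstract}

\maketitle

\section{Introduction}

A sequence of graphs $(F_1,\dots,F_k)$ \emph{packs} into a graph $G$ if $G$ contains pairwise edge-disjoint copies of $F_1,\dots,F_k$. Much of the work on packings into complete graphs goes back to the tree packing conjecture of Gy\'arf\'as (see~\cite{GL}).

\begin{conj}\label{tpc}
Trees of orders $n,n-1,\dots,1$ always pack into $K_n$.
\end{conj}

For large $n$ this was proved by Joos, Kim, K\"uhn, and Osthus~\cite{JKKO} for trees of bounded degree, and by Allen, B\"ottcher, Clemens, Hladk\'y, Piguet, and Taraz~\cite{ABCHPT} for trees of maximum degree at most $cn/\log n$. Without a restriction on the degrees, already the first few trees are hard to place. A large star needs a vertex that has hardly been used, while a long path uses two edges at almost every vertex.

Bollob\'as~\cite{Bo} conjectured that for every $k$ the $k$ largest trees pack once $n$ is large enough. The case $k=3$ is a theorem of Hobbs, Bourgeois, and Kasiraj~\cite{HBK}, the case $k=5$ is due to \.Zak~\cite{Za}, and the case $k=7$ to Cisi\'nski and \.Zak~\cite{CZ}. Balogh and Palmer~\cite{BP} packed the largest $\Omega(n^{1/4})$ trees into $K_{n+1}$. Finally, Janzer and Montgomery~\cite{JM} proved the conjecture in a strong form.

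\begin{thm}[Janzer and Montgomery]\label{jm}
There exists $\eps>0$ such that for $k\le\eps n$ any trees $T_1,\dots,T_k$ with $v(T_i)=n-i+1$ pack into $K_n$.
\end{thm}

Here all trees are known in advance. We say that the $k$ largest trees \emph{pack online} into $K_n$ if we have a winning strategy in the following game. In round $i=1,\dots,k$ an adversary, who has seen all earlier moves, presents a tree $T_i$ with $n-i+1$ vertices. We must at once fix a copy of $T_i$ in $K_n$ that is edge-disjoint from the earlier copies. Recently Cisi\'nski~\cite{Ci} obtained an online version of the result in~\cite{HBK}.

\begin{thm}[Cisi\'nski]\label{ci}
For every $n\ge4$ the three largest trees pack online into $K_n$.
\end{thm}

This raises the question whether Bollob\'as' conjecture holds online, which to our knowledge was open for every $k\ge4$. We answer it affirmatively, even for linearly many trees.

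\begin{thm}\label{online}
If $1\le k\le 10^{-11}n$, then the $k$ largest trees pack online into $K_n$.
\end{thm}

Theorem~\ref{online} implies Theorem~\ref{jm}, and the only outside result in its proof is Hall's theorem. The strategy is deterministic. We have not optimised the constant, and we do not know whether Conjecture~\ref{tpc} itself could hold online.

The order in which the trees arrive cannot be reversed, even for $k=3$. Indeed, let $n\ge4$ and let the adversary begin with the stars of orders $n-2$ and $n-1$. If their copies together cover every vertex, then a spanning star no longer fits. If both avoid a vertex~$w$, then the only unused edge at either centre leads to $w$, and a spanning path no longer fits.

\section{Main technical result}\label{tech}

We deduce Theorem~\ref{online} from a statement about a single round (Theorem~\ref{main} below). From now on we fix $n$ and $k$ with $1\le k\le10^{-11}n$, and we set $\delta=10^{-5}$. We also fix a partition
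\[
V(K_n)=R\cup P\cup Q\qquad\text{with}\qquad R=\{v_1,\dots,v_k\}\quad\text{and}\quad |P|=\lceil n/100\rceil .
\]
Note that $n\ge10^{11}$ and $|Q|\ge0.989n$. The \emph{forward edges} of $v_i$ are the edges joining it to $\{v_{i+1},\dots,v_k\}\cup P$. The edges used so far will form a graph $H\subseteq K_n$, and the other edges of $K_n$ are called \emph{free}.

The vertices of $R$ are reserved as centres for stars that may arrive later. In order to guarantee enough room for these stars, we allocate free edges to them.

\begin{dfn}\label{adm}
Let $a,b\ge0$ be integers with $a+b\le k$ and let $H\subseteq K_n$. An \emph{$(a,b)$-allocation} for $H$ consists of pairwise disjoint sets $O_{a+1},\dots,O_k$ of free edges such that for every $i$ with $a<i\le k$ all edges in $O_i$ contain $v_i$ and
\begin{enumerate}[label=\rmlabel]
\item\label{size} $|O_i|\ge n-i-b$,
\item\label{forw} $O_i$ contains all but at most $b$ forward edges of $v_i$.
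\end{enumerate}
We say that $v_i$ \emph{owns} the edges in $O_i$. The graph $H$ is \emph{$(a,b)$-admissible} if it has an $(a,b)$-allocation and
\begin{equation}\label{deg}
e(H)\le(a+b)n\qquad\text{and}\qquad d_H(w)\le\Big(\frac12+\delta\Big)n+2(a+b)\quad\text{for all } w\in P\cup Q .
\end{equation}
\end{dfn}

In the game, $a$ will count the trees with many leaves seen so far, each of which uses up one vertex of $R$, and $b$ will count the trees with few leaves.

\begin{thm}\label{main}
Let $H$ be $(a,b)$-admissible with $a+b<k$, and let $T$ be a tree with $n-a-b$ vertices. Then there is a copy $T^*$ of $T$ consisting of free edges such that $H\cup T^*$ is $(a+1,b)$-admissible or $(a,b+1)$-admissible.
\end{thm}

Theorem~\ref{online} follows by induction. The empty graph is $(0,0)$-admissible, since we may let $v_i$ own its $n-i$ edges to $\{v_{i+1},\dots,v_k\}\cup P\cup Q$. If after $j<k$ rounds the used edges form an $(a,b)$-admissible graph with $a+b=j$, then the next tree has $n-a-b$ vertices and Theorem~\ref{main} provides our move.

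Condition~\ref{forw} says that the edges among $v_{a+1},\dots,v_k$ that are not owned by their earlier end form a $b$-degenerate graph. Degeneracy of the used graph is also the invariant behind Theorem~\ref{ci}, where it is obtained by the leaf removal argument of Gy\'arf\'as and Lehel~\cite{GL}. We can continue for many rounds because ownership is transferable: a reserved vertex that the current tree misses hands an edge over to one that the tree uses too heavily. The distinction between trees with many leaves and trees with many vertices of degree two is standard (see, e.g., \cite{Kr} and~\cite{JM}). In the second case we cut pieces out of the tree, place them in disjoint cliques of free edges, and embed the connecting vertices greedily in a set kept apart for them. This technique was used for packings by Messuti, R\"odl, and Schacht~\cite{MRS}.

In Section~\ref{prf} we reduce Theorem~\ref{main} to two embedding lemmas. Section~\ref{aux} contains two auxiliary results, and the embedding lemmas are proved in Sections~\ref{few} and~\ref{many}.

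\section{Proof of the main result}\label{prf}

Let $H$, $a$, $b$, and $T$ be as in Theorem~\ref{main}, and fix an $(a,b)$-allocation for $H$. A vertex is \emph{light} if its degree in $H$ is at most $\delta n$, and \emph{heavy} otherwise. We record three facts.
\begin{enumerate}[label={\upshape(F\arabic*)}]
\item\label{F1} At most $\delta n$ vertices are heavy.
\item\label{F2} The vertices $v_{a+1},\dots,v_k$ are light.
\item\label{F3} If $A\subseteq V(K_n)$ and $|A|\ge0.88n$, then every vertex other than $v_1,\dots,v_a$ sends at least $0.42|A|$ free edges to $A$.
\end{enumerate}
Indeed, by~\eqref{deg} the number of heavy vertices is at most $2kn/(\delta n)\le\delta n$. For $i>a$ condition~\ref{size} gives $d_H(v_i)<i+b\le2k\le\delta n$. Together with~\eqref{deg} this shows that every vertex other than $v_1,\dots,v_a$ has degree at most $0.51n-1$ in $H$. Now~\ref{F3} follows from $0.51n\le0.58|A|$.

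\begin{dfn}
A copy $T^*$ of $T$ is \emph{gentle} if its edges are free, every light vertex of $P\cup Q$ has degree at most $n/2$ in $T^*$, and every heavy vertex of $P\cup Q$ has degree at most two in $T^*$.
\end{dfn}

\begin{lem}\label{l1}
If $T$ has fewer than $n/40$ leaves, then it has a gentle copy $T^*$ such that $H\cup T^*$ has an $(a,b+1)$-allocation.
\end{lem}

\begin{lem}\label{l2}
If $T$ has at least $n/40$ leaves, then it has a gentle copy $T^*$ such that $H\cup T^*$ has an $(a+1,b)$-allocation.
\end{lem}

\subsection{Proof of Theorem~\ref{main}}
Let $T^*$ be given by Lemma~\ref{l1} or Lemma~\ref{l2}. It remains to check~\eqref{deg} for $H\cup T^*$, with $a+b+1$ in place of $a+b$. The number of edges has grown by less than $n$. A light vertex of $P\cup Q$ now has degree at most $\delta n+n/2$, and the degree of a heavy one has grown by at most two.
\qed

\section{Balanced choices and pieces of trees}\label{aux}

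Our embeddings will be completed by matchings. To prepare for Hall's condition we use the following form of the potential method of Erd\H os and Selfridge~\cite{ES}.

\begin{lem}\label{choice}
Let $Z$ be a set with $|Z|\le n$, let $m,\rho,\theta>0$, and let $w_1,\dots,w_t\in[0,m]$ have sum $W$. Consider a process with $t$ steps, in each of which we choose from a non-empty finite set of options that may depend on the earlier choices. Every option \emph{serves} some elements of $Z$. Suppose that in every step each $z\in Z$ is served by at least a $\rho$-fraction of the options. Let $s(z)$ be the sum of $w_i$ over the steps $i$ in which the chosen option serves $z$. Then the choices can be made so that
\[
|\{z\in Z\colon s(z)<\theta\}|\le n\exp\Big(\frac{\theta-\rho W/2}{m}\Big).
\]
\end{lem}

\begin{proof}
Consider $\Phi=\sum_{z\in Z}\exp(-s(z)/m)$, computed from the steps made so far. Initially $\Phi\le n$. Since $1-e^{-x}\ge x/2$ for $x\in[0,1]$, a uniformly random option in step $i$ multiplies every summand by a factor whose expectation is at most
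\[
1-\rho\big(1-e^{-w_i/m}\big)\le\exp\Big(-\frac{\rho w_i}{2m}\Big).
\]
Hence, if we always choose an option minimising $\Phi$, we end with $\Phi\le n\exp(-\rho W/(2m))$. Every $z$ with $s(z)<\theta$ contributes more than $\exp(-\theta/m)$ to $\Phi$.
\end{proof}

Next we cut sets of prescribed sizes out of a tree with few leaves. For a rooted tree $F$ and a vertex $y$ we write $F_y$ for the set consisting of $y$ and its descendants.

\begin{dfn}
A vertex $y$ of a rooted tree $F$ is \emph{plain} if it has depth at least two and both $y$ and its parent have at most one child. A \emph{branch} is a set $F_y$ with $y$ plain. A \emph{window} is a set $F_y\setminus F_z$, where $y$ and $z$ are plain and $z$ is a proper descendant of $y$. Branches and windows are called \emph{pieces}, and in both cases $y$ is the \emph{top} of the piece.
\end{dfn}

Every piece induces a subtree. The only edge leaving a branch joins its top to the parent of the top. A window is left by this edge and by one more, which joins $z$ to its parent.

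Suppose that $F$ has $\ell$ childless vertices. Then at most $\ell-1$ vertices have two or more children, and together they have at most $2(\ell-1)$ children. Any other vertex that is not plain is the root or its only child. Therefore
\begin{equation}\label{plain}
\text{all but at most $3\ell$ vertices of $F$ are plain.}
\end{equation}

\begin{lem}\label{cut}
Let $F$ be a rooted tree with $\ell$ childless vertices and $v(F)>24\ell+13k$, and let $s_1,\dots,s_b$ be non-negative integers with sum at most $k$. Then there are sets $S_1,\dots,S_b\subseteq V(F)$ with $|S_i|=s_i$ such that
\begin{enumerate}[label=\rmlabel]
\item every $S_i$ is a union of pieces, at most one of which is a window, and
\item all the pieces used for $S_1,\dots,S_b$ are pairwise disjoint, and no edge of $F$ joins two of them.
\end{enumerate}
\end{lem}

\begin{proof}
We start with empty sets and add pieces one at a time. The \emph{demand} of $S_i$ is the current value of $s_i-|S_i|$, and a vertex is \emph{covered} if it lies in a piece chosen so far.

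\medskip
\noindent\textbf{Choosing branches.}
Let $r$ be the largest current demand and $\sigma$ the sum of the demands. A branch is \emph{available} if it has at most $r$ vertices, none of them covered. As long as $r>0$ and the union of the available branches has at least $\sigma$ vertices, we add a largest available branch to a set with demand $r$. No edge joins two disjoint branches, so we are done if all demands reach zero. Suppose instead that we stop with largest demand $r_0>0$.

We claim that every chosen branch has more than $r_0$ vertices. The family of available branches only shrinks, so the last chosen branch $B$ is a smallest one. Any two branches are nested or disjoint. Hence each branch available just before $B$ was chosen is contained in $B$, or is disjoint from $B$ and has at most $|B|$ vertices. If $|B|\le r_0$, then all branches of the second kind stay available. In that case the union of the available branches and $\sigma$ both decrease by exactly $|B|$, and we would not have stopped. This proves the claim.

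Consequently, a branch with at most $r_0$ vertices now either lies inside a chosen branch or is available. The chosen branches contain at most $k-\sigma$ vertices and the available ones fewer than $\sigma$. Thus
\begin{equation}\label{small}
\text{at most $k$ plain vertices $y$ satisfy $|F_y|\le r_0$.}
\end{equation}

\medskip
\noindent\textbf{Choosing windows.}
We meet each remaining positive demand with a single window, treating the demands in non-increasing order. Let $r\le r_0$ be the current demand. Call a vertex $y$ \emph{large} if $|F_y|>r$ and \emph{small} otherwise. By~\eqref{plain} and~\eqref{small} at most $3\ell+k$ vertices are small. Every piece chosen so far has at least $r$ vertices and a large top. In particular, there are at most $k/r$ such pieces. Moreover, if $y$ is a small child of an uncovered vertex, then all of $F_y$ is uncovered, because a piece meeting $F_y$ would have its top in $F_y$.

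Link an uncovered large vertex to its parent if the parent is uncovered and has no other large child. The links split the uncovered large vertices into paths directed towards the root. The lowest vertex of such a path has no large child, or has at least two large children, or is the parent of the top of a chosen piece.

The large vertices form a subtree containing the root. A large vertex without a large child has at least $r$ proper descendants, all of them small, and these sets of descendants are disjoint. So there are at most $(3\ell+k)/r$ such vertices, and there are even fewer vertices with two or more large children. Hence the number of paths is at most $(6\ell+3k)/r$.

Let $u_1,\dots,u_h$ be one of the paths, listed upwards, and put $\lambda=|F_{u_h}|-|F_{u_1}|$. The set $F_{u_h}\setminus F_{u_1}$ consists of $u_2,\dots,u_h$ and the sets $F_y$ of their small children $y$. It is therefore uncovered, and different paths give disjoint sets. In particular, the numbers $\lambda$ sum to at most $v(F)$.

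If on some path there are plain vertices $u_i$ and $u_j$ with $i<j<h$ and $|F_{u_j}|-|F_{u_i}|=r$, then we choose the window $F_{u_j}\setminus F_{u_i}$. It is uncovered, and so are its two neighbours $u_i$ and $u_{j+1}$, as required.

Suppose that there is no such pair. Then for every path the set
\[
A=\{|F_{u_i}|\colon i<h\text{ and $u_i$ is plain}\}
\]
is disjoint from $A+r$, and both sets lie in an interval of $\lambda+r$ integers. So the path contains at most $(\lambda+r)/2+1\le(\lambda+3r)/2$ plain vertices. On the other hand, by~\eqref{plain} and~\eqref{small} at least $v(F)-3\ell-2k$ vertices are plain, large, and uncovered. Summing over the paths we obtain
\[
v(F)-3\ell-2k\le\frac{v(F)}2+\frac32(6\ell+3k),
\]
which contradicts $v(F)>24\ell+13k$.
\end{proof}

\section{Embedding trees with few leaves}\label{few}

\subsection{Outline}
In the proof of Lemma~\ref{l1} each of $v_{a+1},\dots,v_k$ may lose one of the edges it owns. By condition~\ref{forw} these vertices split into $b+1$ cliques in which every edge is owned by its earlier end. We fill the cliques with parts of $T$ in such a way that children come before their parents. Then every reserved vertex pays for the edge to its parent. The only further cost is the lower edge of a window. The tree avoids $v_1,\dots,v_a$ and may miss $b$ more vertices. So in $b$ of the cliques we can leave the first vertex empty and let it pay for a window. The remaining clique receives a set that is closed under taking children, and this set is attached to the rest of the tree through $P$.

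\subsection{Proof of Lemma~\ref{l1}}

\subsubsection{The cliques}
Give colour $0$ to all vertices of $P$. Colour $v_k,v_{k-1},\dots,v_{a+1}$ in this order with colours from $\{0,\dots,b\}$, so that no forward edge of $v_i$ outside $O_i$ is monochromatic. This is possible by~\ref{forw}. Let $I_0,\dots,I_b$ be the colour classes within $\{v_{a+1},\dots,v_k\}$, each ordered by increasing index. Then
\begin{enumerate}[label={\upshape(C\arabic*)}]
\item\label{C1} every edge inside a class is owned by its earlier end, and
\item\label{C2} every edge between $I_0$ and $P$ is owned by its end in $I_0$.
\end{enumerate}
In particular, all these edges are free. Set $s_0=|I_0|$ and $s_i=\max\{|I_i|-1,0\}$ for $1\le i\le b$.

\subsubsection{Embedding the pieces}
Root $T$ arbitrarily and let $x$ be a deepest vertex with at least $k$ proper descendants. The subtree at each child of $x$ has at most $k$ vertices. Hence there is a union $B$ of components of $T-x$ with $k\le|B|<2k$. From now on $T$ is rooted at $x$. Let $S_0$ consist of $s_0$ vertices of $B$ of largest depth, with ties broken arbitrarily. All children of a vertex of $S_0$ lie in $S_0$.

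The tree $F=T-B$, rooted at $x$, has at least $n-3k$ vertices. Its childless vertices are leaves of $T$, so their number $\ell$ is less than $n/40$. Thus Lemma~\ref{cut} applies and yields sets $S_1,\dots,S_b$. These sets contain only vertices of depth at least two, so no edge joins two of $S_0,\dots,S_b$. Put $S=S_0\cup\dots\cup S_b$. Since $|S|\ge k-a-b$, we have
\begin{equation}\label{room}
v(T)-|S|\le n-k=|P\cup Q|.
\end{equation}

For every $i$ list $S_i$ in order of non-increasing depth, and map it in this order onto the last $s_i$ vertices of $I_i$. By~\ref{C1} every edge of $T$ inside $S$ is mapped to an edge owned by the image of the child.

\subsubsection{Preparing the final matching}
Call a vertex of $F$ \emph{usable} if it is plain, does not lie in $S$, and has no neighbour in $S$. By~\eqref{plain} at most $3\ell+3k$ vertices of $F$ are not usable. A \emph{triple} consists of a usable vertex, its parent, and its grandparent, provided these are usable as well. Distinct plain vertices have distinct parents, so the number of triples is at least
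\[
v(F)-3(3\ell+3k)\ge0.7n .
\]
Choose $t=\lceil n/20\rceil$ triples whose highest vertices have the same depth modulo $4$. Since a plain vertex has at most one child, these triples are disjoint and no edge joins two of them. Each has one \emph{middle vertex} and two \emph{ends}.

We embed the ends of the triples one triple at a time, applying Lemma~\ref{choice} with $Z=P\cup Q$ and $w_1=\dots=w_t=m=1$. The options are the ordered pairs of distinct unoccupied light vertices of $Q$, and a pair serves $z$ if $z$ sends free edges to both of its vertices. There are always at least $|Q|-\delta n-2t\ge0.88n$ unoccupied light vertices in $Q$, so by~\ref{F3} we may take $\rho=1/6$. With $\theta=2\delta n$ we have $n\exp(\theta-\rho t/2)<1$. Hence we can arrange that
\begin{equation}\label{served}
\text{every vertex of $P\cup Q$ is served by at least $2\delta n$ of the chosen pairs.}
\end{equation}

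\subsubsection{The greedy phase}
Now we embed all remaining vertices except the middle vertices, in order of non-decreasing depth. Their images will be light. By~\ref{F2} the same is true of all images chosen so far. Let $y$ be the current vertex.

If $y\in B\cup\{x\}$, then we map it to an unoccupied light vertex of $P$ which, unless $y=x$, sends a free edge to the image of the parent of $y$. There are at least $|P|-2k-2\delta n>0$ such vertices. Any child of $y$ that is already embedded lies in $S_0$, and the edge to its image is free by~\ref{C2}.

Otherwise we map $y$ into $Q$. A child of $y$ that is already embedded is the top of a piece or the highest vertex of a triple. It is therefore plain, and so it is the only child of $y$. Thus $y$ has at most two embedded neighbours. By~\eqref{room} at most $n-k-t$ vertices of $P\cup Q$ are occupied, so at least $t-|P|>3\delta n$ vertices of $Q$ are unoccupied. One of them is light and sends free edges to the images of the embedded neighbours of $y$, and we choose it.

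\subsubsection{The final matching}
Let $U$ be the set of unoccupied vertices of $P\cup Q$. By~\eqref{room} we have $|U|\ge t$. Join a middle vertex to $z\in U$ if $z$ sends free edges to the images of both ends of its triple. Every middle vertex is joined to at least $|U|-2\delta n$ vertices, because these images are light. So Hall's condition holds for all sets of at most $|U|-2\delta n$ middle vertices. A larger set omits fewer than $2\delta n$ middle vertices, and by~\eqref{served} its neighbourhood is all of $U$. Hence the middle vertices can be matched into $U$.

This completes a copy $T^*$ of $T$ on free edges. Heavy vertices host only middle vertices, and $\Delta(T)<n/40$ because $T$ has fewer than $n/40$ leaves. Thus $T^*$ is gentle.

\subsubsection{The new allocation}
Delete the edges of $T^*$ from all sets $O_i$. Among $v_{a+1},\dots,v_k$, only the images of $S$ lie in $T^*$. Let $v$ be the image of some $y\in S$. The edges leading to the children of $y$ in $S$ were owned by the images of these children. So $v$ loses at most the edge to the parent of $y$ and the edges to children of $y$ outside $S$.

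No vertex of $S_0$ has a child outside $S$. For $i\ge1$ at most one edge leads from a vertex of $S_i$ to a child outside $S$, namely the lower edge of the window. Suppose that this edge exists and let $v\in I_i$ be the image of its upper end. Its lower end is embedded in $Q$, so its image is not a forward edge. The first vertex $v'$ of $I_i$ does not lie in $T^*$, and by~\ref{C1} it owns $v'v$. We transfer this edge from $v'$ to $v$.

After these transfers every set $O_i$ has decreased in size by at most one and has lost at most one forward edge. Hence we have an $(a,b+1)$-allocation for $H\cup T^*$.
\qed

\section{Embedding trees with many leaves}\label{many}

Here we place a vertex with the largest number of adjacent leaves on $v_{a+1}$, and the later vertices of $R$ host only leaves. Since $v_{a+1}$ need not own anything afterwards, it can compensate them for their losses.

\subsection{Proof of Lemma~\ref{l2}}
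Put $u=v_{a+1}$. For a vertex $y$ of $T$ let $w(y)$ be the number of leaves adjacent to it. Let $c$ be a vertex maximising $w$ and set $m=w(c)\ge1$. Let $L$ be the set of leaves not adjacent to $c$, and let $F$ be the tree obtained from $T$ by deleting all leaves. Then $v(F)\le39n/40$.

We first note that
\begin{equation}\label{half}
d_T(y)\le n/2\qquad\text{for every } y\in V(F)\setminus\{c\}.
\end{equation}
Indeed, exactly $w(y)$ components of $T-y$ are single vertices, the component containing $c$ has at least $m+1$ vertices, and all others have at least two. Therefore
\[
n\ge1+w(y)+(m+1)+2\big(d_T(y)-w(y)-1\big)\ge2d_T(y).
\]

\subsubsection{Embedding the inner vertices}
A closed walk traversing every edge of $F$ twice can be split into $20$ walks with at most $\lceil n/10\rceil$ edges each. Hence $F$ has a subtree $F'$ with at most $n/10+2$ vertices for which
\[
W=\sum_{y\in V(F')\setminus\{c\}}w(y)\ge\frac{|L|}{20}.
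\]
Order $V(F)$ so that $V(F')$ comes first and every initial segment induces a subtree. Map $c$ to $u$ and embed the other vertices of $F$ in this order. The options for a vertex $y$ are the unoccupied light vertices of $Q$ that send free edges to $u$ and to the image of the earlier neighbour of $y$, if there is one. Every edge of $F$, including those at $c$, is then mapped to a free edge. By~\ref{F1} and~\ref{F2} there are always at least $|Q|-3\delta n-39n/40>0$ options, and for $y\in V(F')$ there are at least $0.88n$.

If $m\ge\delta n$, then we choose arbitrarily. If $m<\delta n$, then we make the choices for $V(F')\setminus\{c\}$ according to Lemma~\ref{choice}, and the others arbitrarily. In this application $Z=V(K_n)\setminus\{v_1,\dots,v_a\}$, the weights are the numbers $w(y)$, and an option serves $z$ if it is joined to $z$ by a free edge. By~\ref{F3} we may take $\rho=2/5$. Since $W\ge(n/40-\delta n)/20\ge n/1000$, we have $\rho W/2\ge20\delta n$. Set $\theta=\delta n$ and $\xi=\delta n/m>1$. The number of vertices $z\in Z$ with $s(z)<\delta n$ is then at most
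\begin{equation}\label{bad}
ne^{-19\xi}=10^5m\,\xi e^{-19\xi}\le10^5e^{-19}m<m .
\end{equation}

\subsubsection{Embedding the leaves}
Let $Y$ consist of $v_1,\dots,v_a$ and of all $v_i$ with $i>a+1$ for which $u$ does not own $uv_i$. By~\ref{forw} we have $|Y|\le a+b$. Let $U$ be the set of unoccupied vertices outside $Y$. Then
\[
|U|\ge n-a-b-v(F)=|L|+m .
\]
Join a leaf in $L$ to $z\in U$ if $z$ sends a free edge to the image of the neighbour of that leaf. This image is light, so every leaf is joined to at least $|U|-\delta n$ vertices.

To verify Hall's condition it therefore suffices to consider a set $X\subseteq L$ with $|X|>|U|-\delta n$. For such a set $|L\setminus X|<\delta n-m$, and in particular $m<\delta n$. By~\eqref{bad} all but at most $m$ vertices of $U$ are joined to at least $\delta n$ leaves, and hence to a leaf in $X$. So $X$ has at least $|U|-m\ge|L|$ neighbours. Thus $L$ can be matched into $U$, and we embed it accordingly.

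By~\ref{size} the vertex $u$ owns at least $n-a-1-b=v(T)-1$ edges. Apart from $u$, exactly $v(T)-1-m$ vertices are occupied. Hence at least $m$ of the edges owned by $u$ lead to unoccupied vertices, and we use $m$ of them for the leaves adjacent to $c$. This completes a copy $T^*$ of $T$ on free edges. Heavy vertices host only leaves, so $T^*$ is gentle by~\eqref{half}.

\subsubsection{The new allocation}
Delete the edges of $T^*$ from all sets $O_i$, and consider $v_i$ with $i>a+1$. If $v_i$ lies in $T^*$, then it is a leaf there. If its neighbour is $u$, then the edge $uv_i$ was owned by $u$ and $v_i$ loses nothing. Otherwise its neighbour lies in $Q$, so $v_i$ loses at most one edge, and this is not a forward edge. In this case $v_i\in U$, so $u$ owns the edge $uv_i$, which does not belong to $T^*$. We transfer it to $v_i$.

None of the sets $O_{a+2},\dots,O_k$ has decreased in size or lost a forward edge. They therefore form an $(a+1,b)$-allocation for $H\cup T^*$.
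\qed

\end{document}
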